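\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,parskip}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Commensurability of path RAAGs]{On commensurability of right-angled Artin groups defined by paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals-Ruiz, Kazachkov and Zakharov classified the right-angled Artin groups defined by paths up to commensurability, and determined which of them are commensurable to groups defined by trees of diameter $4$. We give a short, self-contained proof of both theorems. It rests on a commensurability invariant which is computed from the non-negative solutions of a linear system attached to a single tree. For a path, this system is the recurrence $f(i-1)+f(i+1)=1$.
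\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context of the problem}
Two groups are \emph{commensurable} if some finite index subgroup of one is isomorphic to a finite index subgroup of the other. The \emph{right-angled Artin group} (RAAG) $\GG(\Gamma)$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute.

Behrstock and Neumann \cite{BN} proved that the RAAGs defined by trees of diameter at least $3$ form a single quasi-isometry class, so large-scale geometry cannot separate their commensurability classes. Casals-Ruiz, Kazachkov and Zakharov found infinitely many such classes when they classified the RAAGs defined by trees of diameter $4$ in \cite{CKZ1}, and they went on to treat paths in \cite{CKZ2}. Their method attaches a system of equations and inequalities to a \emph{pair} of trees. For two paths the unknowns lie on a two-dimensional grid, and solutions are excluded by eliminating edges of the grid inductively, with separate arguments according to the two lengths modulo $4$. One case is reduced to the classification in \cite{CKZ1}.

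\subsection{Results and strategy of the proof}
Let $P_n$ be the path with $n$ edges and consecutive vertices $a_0,\dots,a_n$. For $k\ge1$, let $T_{k,k+1}$ be the tree of diameter $4$ whose centre has exactly two neighbours, of degrees $k+1$ and $k+2$. We give new proofs of the two main results of \cite{CKZ2}.

\begin{theorem}\label{thm1}
For $n>m\ge0$, the groups $\GG(P_n)$ and $\GG(P_m)$ are commensurable exactly when $(n,m)=(4,3)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $T$ be a tree of diameter $4$ and let $n>4$. Then $\GG(P_n)$ and $\GG(T)$ are commensurable exactly when, for some $k\ge1$, we have $n=4k+2$ and $\GG(T)$ is commensurable to $\GG(T_{k,k+1})$.
\end{theorem}

We work with one tree at a time, in three steps.
\begin{itemize}
\item In Section \ref{sec:2}, we attach to a finite index subgroup $H$ of a tree RAAG $G$ a linear system that depends only on the abstract group $H$. Non-negative solutions can be lifted from $G$ to $H$ and averaged from $H$ back to $G$. This yields a commensurability invariant.
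\item In Section \ref{sec:3}, we solve the system for paths and for trees of diameter $4$. The result is a four-line table, from which all the non-commensurability statements are read off.
\item In Section \ref{sec:4}, we obtain the commensurable pairs from a single lemma on permutation actions.
\end{itemize}
We assume only basic Bass--Serre theory \cite{Serre} and standard facts about free groups. In particular, no result of \cite{CKZ1,CKZ2} is used in the proofs.

\subsection{Related work}
The reduced centraliser splitting, the quotient graph and its invariance, and the exponents $L(v)$ come from \cite{CKZ1}, which builds on the extension graph of Kim and Koberda \cite{KK}. The counting in Lemma \ref{count} is a form of the counting in \cite{CKZ1} and \cite[Section 2]{CKZ2}. We reprove what we need of this material. The subgroups in Section \ref{sec:43} follow the design of \cite[Section 5]{CKZ2}, including the numbers of cycles; our contribution there is a verification that needs no fundamental domains or explicit bases.

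The labels $\chi$ and $q$ below are algebraic versions of the Euler characteristics of the base surfaces and the fibre intersection numbers of a graph manifold. Sums of the numbers $1/q$ are the off-diagonal entries of Neumann's decomposition matrix \cite{N}; see also \cite{BS}. Lifting and averaging is a weighted version of the reduction of a linear program along an equitable partition \cite{GKMS}. To our knowledge, the invariant of Section \ref{sec:24} and its use here are new.

\section{A linear system associated to a tree RAAG}\label{sec:2}

Throughout this section, $\Gamma$ is a finite tree of diameter at least $3$, $G=\GG(\Gamma)$, and $H\le G$ is a subgroup of finite index $N$. We write $\ti\Gamma$ for the subtree spanned by the non-leaf vertices of $\Gamma$.

\subsection{The reduced centraliser splitting}
For a vertex $a$ of $\ti\Gamma$, let $F_a$ be the free group on the neighbours of $a$ in $\Gamma$; its rank is at least $2$. Comparing presentations shows that $G$ is the fundamental group of a tree of groups on $\ti\Gamma$, with vertex groups $G_a=\langle a\rangle\times F_a$ and with edge group $\langle a\rangle\times\langle b\rangle$ at the edge $ab$. Let $X$ be the Bass--Serre tree. Subscripts will denote stabilisers. For a vertex $v=gG_a$ of $X$, put
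\[
z_v=gag^{-1},\qquad Z_v=H\cap\langle z_v\rangle .
\]

The edges at the vertex $G_a$ correspond to the cosets $w\langle b\rangle$, where $w\in F_a$ and $b$ is a neighbour of $a$ in $\ti\Gamma$. There are infinitely many of them, and their stabilisers are the groups $\langle a\rangle\times w\langle b\rangle w^{-1}$. In the free group $F_a$, the subgroups $w\langle b\rangle w^{-1}$ belonging to distinct cosets intersect trivially. Hence
\begin{equation}\label{stab}
G_e=\langle z_u\rangle\times\langle z_v\rangle\ \text{ for an edge } e=uv,\qquad
G_e\cap G_{e'}=\langle z_v\rangle\ \text{ for edges } e\ne e' \text{ at } v.
\end{equation}
It follows that no non-trivial element fixes a path of length $3$: if $uv$ is the middle edge, such an element lies in $\langle z_u\rangle\cap\langle z_v\rangle=1$.

\begin{lemma}\label{cent}
Let $1\neq h\in H$. If $h\in Z_v$, then the fixed set of $h$ in $X$ is the star of $v$, and $C_H(h)=H_v$. If $h$ lies in no $Z_v$, then $C_H(h)$ is abelian.
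\end{lemma}
\begin{proof}
Let $h\in Z_v$. By \eqref{stab}, $h$ fixes the star of $v$, and any larger subtree contains a path of length $3$. So $C_H(h)$ preserves this star and fixes its centre $v$. Conversely, $h$ is central in $H_v$.

Now suppose that $h$ lies in no $Z_v$. If $h$ is elliptic, then by \eqref{stab} its fixed set is a vertex or an edge. There are no inversions, so $C_H(h)$ fixes a vertex $v$ of this set. Thus $C_H(h)$ lies in the centraliser of a non-central element of $G_v\cong\BZ\times F_a$, which is abelian. If $h$ is hyperbolic, then $C_H(h)$ acts on its axis by translations. This action is faithful, since only the identity fixes a path of length $3$, so $C_H(h)$ is cyclic.
\end{proof}

\subsection{The quotient graph and its labels}
Let $\Psi(H)=H\backslash X$, and let $p\colon\Psi(H)\to G\backslash X=\ti\Gamma$ be the projection. The graph $\Psi(H)$ is finite, connected and bipartite, and may have multiple edges. The group $H_v/Z_v$ has finite index in $G_v/\langle z_v\rangle\cong F_a$, so it is free and non-abelian, and $Z_v$ is the centre of $H_v$.

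\begin{defn}[Labels]
For a vertex $v$ and an edge $e=uv$ of $X$, set
\[
\chi(v)=\rk(H_v/Z_v)-1,\qquad q(e)=[H_e:Z_uZ_v],\qquad L(v)=[\langle z_v\rangle:Z_v].
\]
These positive integers are constant on $H$-orbits, so we regard them as functions on $\Psi(H)$. For $H=G$ the graph is $\ti\Gamma$, with $q=L=1$ and $\chi(a)=\deg_\Gamma(a)-1$.
\end{defn}

The label $L$ depends on the embedding of $H$ in $G$, but the other two do not.

\begin{lemma}\label{intrinsic}
The graph $\Psi(H)$, with the labels $\chi$ and $q$, is determined by the abstract group $H$. Moreover, $H$ has trivial centre.
\end{lemma}
\begin{proof}
By Lemma \ref{cent}, the groups $H_v$ are exactly the non-abelian centralisers of non-trivial elements of $H$. The centre $Z_v$ of $H_v$ determines the star of $v$, and hence $v$. So the vertices of $X$ can be identified with these centralisers, on which $H$ acts by conjugation. By the same lemma, distinct vertices $u,v$ are adjacent if and only if $Z_u\le H_v$, and then $H_e=H_u\cap H_v$ for $e=uv$. This recovers $X$, the action, $\chi$ and $q$.

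A non-trivial central element would give $H=H_v$ for some $v$. This is impossible, because $Z_u\not\le H_v$ when $\dist(u,v)=2$.
\end{proof}

In a sum over $e=vu$ with $v$ fixed, $e$ runs over the edges at $v$, parallel edges being counted separately, and $u$ is the other end of $e$.

\begin{lemma}\label{count}
For every vertex $a$ of $\ti\Gamma$,
\begin{equation}\label{c1}
\sum_{p(v)=a}L(v)\chi(v)=N\chi(a).
\end{equation}
For every vertex $v$ of $\Psi(H)$ and every neighbour $a$ of $p(v)$ in $\ti\Gamma$,
\begin{equation}\label{c2}
\sum_{e=vu,\ p(u)=a}\frac{L(u)}{q(e)}=\frac{\chi(v)}{\chi(p(v))}.
\end{equation}
\end{lemma}
\begin{proof}
Schreier's formula gives $[G_v/\langle z_v\rangle:H_v/Z_v]=\chi(v)/\chi(p(v))$, and \eqref{stab} gives $[G_e:Z_uZ_v]=L(u)L(v)$. Therefore
\begin{equation}\label{ind}
[G_v:H_v]=\frac{L(v)\chi(v)}{\chi(p(v))},\qquad [G_e:H_e]=\frac{L(u)L(v)}{q(e)}.
\end{equation}
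If a group $A$ acts transitively on a set and $B\le A$ has finite index, then counting cosets gives $\sum_y[A_y:B_y]=[A:B]$, where $y$ runs over representatives of the $B$-orbits. For \eqref{c1}, apply this to $H\le G$ acting on the vertices of $X$ over $a$. For \eqref{c2}, lift $v$ to $X$, apply it to $H_v\le G_v$ acting on the edges at $v$ whose other end lies over $a$, and divide by $L(v)$.
\end{proof}

\subsection{Lifting and averaging solutions}
We call the two classes of the bipartition of $\Psi(H)$ its \emph{sides}. They are the preimages of the two sides of $\ti\Gamma$.

\begin{defn}[Solutions]
A \emph{solution} on a side $U$ is a function $x\colon U\to[0,\infty)$ such that
\begin{equation}\label{sys}
\sum_{e=vu}\frac{x(u)}{q(e)}=\chi(v)\qquad\text{for every vertex } v\notin U.
\end{equation}
Its \emph{mass} is the positive number $|x|=\sum_{u\in U}\chi(u)x(u)$. A side is \emph{solvable} if it carries a solution.
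\end{defn}

On a side $W$ of $\ti\Gamma=\Psi(G)$, the system says that the values at the neighbours of each $c\notin W$ add up to $\deg_\Gamma(c)-1$.

\begin{lemma}[Key lemma]\label{key}
Let $W$ be a side of $\ti\Gamma$ and let $U=p^{-1}(W)$.
\begin{enumerate}
\item If $f$ is a solution on $W$, then $\hat f(u)=L(u)f(p(u))$ is a solution on $U$, and $|\hat f|=N|f|$.
\item If $x$ is a solution on $U$, then
\[
\bar x(a)=\frac1{N\chi(a)}\sum_{p(u)=a}\chi(u)x(u)
\]
is a solution on $W$, and $|x|=N|\bar x|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a\sim c$ for adjacency in $\ti\Gamma$. For $v\notin U$, equation \eqref{c2} gives
\[
\sum_{e=vu}\frac{\hat f(u)}{q(e)}=\frac{\chi(v)}{\chi(p(v))}\sum_{a\sim p(v)}f(a)=\chi(v),
\]
and \eqref{c1} gives $|\hat f|=N|f|$. This proves the first claim.

For the second, fix a vertex $c\notin W$ of $\ti\Gamma$. Multiply \eqref{sys} by $L(v)$ and sum over all $v$ with $p(v)=c$. Using \eqref{c1} and then \eqref{c2}, we get
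\[
N\chi(c)=\sum_{a\sim c}\ \sum_{p(u)=a}x(u)\sum_{e=uv,\ p(v)=c}\frac{L(v)}{q(e)}
=\sum_{a\sim c}\ \sum_{p(u)=a}\frac{x(u)\chi(u)}{\chi(a)}=N\sum_{a\sim c}\bar x(a).
\]
So $\bar x$ is a solution. The formula for its mass is immediate.
\end{proof}

\subsection{The commensurability invariant}\label{sec:24}
We extract two numbers from the solutions. One measures how much the mass varies. The other measures distances, and is designed so that the set $E$ below picks out ends of a path. The distance to the empty set is $\infty$.

\begin{defn}
Let $U$ be a solvable side of $\Psi(H)$. Let $O(U)\subseteq U$ be the set of vertices at which every solution vanishes, and let $E(U)$ be the set of vertices of $\Psi(H)$ at distance exactly $3$ from $O(U)$. Put
\[
\rho(U)=\sup\bigl\{\,|x|/|y| : x,y \text{ are solutions on } U\bigr\},\qquad
\delta(U)=\max_{v\in\Psi(H)}\dist(v,E(U)).
\]
Let $I(H)$ be the unordered list of the pairs $(\rho(U),\delta(U))$, one for each solvable side $U$.
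\end{defn}

\begin{prop}\label{inv}
We have $I(H)=I(G)$. Consequently, commensurable RAAGs defined by trees of diameter at least $3$ have the same list $I$.
\end{prop}
\begin{proof}
Let $W$ be a side of $\ti\Gamma$ and $U=p^{-1}(W)$. By Lemma \ref{key}, $U$ is solvable if and only if $W$ is. Suppose that they are. The masses of the solutions on $U$ are exactly $N$ times those on $W$, so $\rho(U)=\rho(W)$. Also, $f(p(u))>0$ implies $\hat f(u)>0$, and $x(u)>0$ implies $\bar x(p(u))>0$. Hence $O(U)=p^{-1}(O(W))$.

The sum in \eqref{c2} is never empty, so every path in $\ti\Gamma$ starting at $p(v)$ lifts to a path starting at $v$. Since paths also project to paths,
\[
\dist(v,p^{-1}(A))=\dist(p(v),A)
\]
for every set $A$ of vertices of $\ti\Gamma$. Taking $A=O(W)$ gives $E(U)=p^{-1}(E(W))$, and taking $A=E(W)$ then gives $\delta(U)=\delta(W)$. Thus $I(H)=I(G)$. The last claim follows because $I(H)$ depends only on the abstract group $H$, by Lemma \ref{intrinsic}.
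\end{proof}

\section{Non-commensurability of RAAGs defined by paths and trees of diameter $4$}\label{sec:3}

\begin{prop}\label{table}
For $n\ge3$, the list $I(\GG(P_n))$ is as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
n & I(\GG(P_n))\\ \hline
n=3,\,4 & (1,\infty),\ (1,\infty)\\
n\ge5 \text{ odd} & (1,n-2),\ (1,n-2)\\
n=4k,\ k\ge2 & (1,2k-1),\ (1,\infty)\\
n=4k+2,\ k\ge1 & (1+\tfrac1k,\infty)
\end{array}
\]
\end{prop}
\begin{proof}
Write $i$ for $a_i$. The tree $\ti P_n$ has vertices $1,\dots,n-1$, all with $\chi=1$. With the convention $f(0)=f(n)=0$, the system on a side is
\[
f(i-1)+f(i+1)=1\qquad\text{for all } i\in\{1,\dots,n-1\} \text{ on the other side}.
\]

\emph{The even side.} The equations force $f(2),f(4),f(6),\dots$ to be $1,0,1,\dots$. This contradicts $f(n)=0$ if $n\equiv2\pmod4$. Otherwise it is the unique solution, so $\rho=1$ and $O$ consists of the multiples of $4$ in $\{1,\dots,n-1\}$. For $n=3,4$ this set is empty, and $\delta=\infty$. For odd $n\ge5$ we get $E=\{1\}$ and $\delta=n-2$. For $n=4k\ge8$ we get $E=\{1,n-1\}$ and $\delta=2k-1$.

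\emph{The odd side.} If $n$ is odd, the reflection of the path exchanges the sides, so both give the same pair. If $n$ is even, the solutions are the alternating sequences $t,1-t,t,\dots$ with $n/2$ terms, where $0\le t\le1$. So $O$ is empty and $\delta=\infty$. The mass is $k$ if $n=4k$, and is $k+t$ if $n=4k+2$. Hence $\rho=1$ and $\rho=1+1/k$, respectively.
\end{proof}

\begin{corollary}\label{neg1}
If $n>m\ge0$ and $(n,m)\ne(4,3)$, then $\GG(P_n)$ and $\GG(P_m)$ are not commensurable.
\end{corollary}
\begin{proof}
For $m\ge3$ the two lists in the table differ, so Proposition \ref{inv} applies. The finite index subgroups of $\GG(P_0)$, $\GG(P_1)$ and $\GG(P_2)\cong\BZ\times F_2$ are, respectively, infinite cyclic, isomorphic to $\BZ^2$, and non-abelian with non-trivial centre. Those of $\GG(P_n)$ with $n\ge3$ have trivial centre, by Lemma \ref{intrinsic}.
\end{proof}

\begin{corollary}\label{neg2}
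If $n>4$ and $\GG(P_n)$ is commensurable to $\GG(T)$ for a tree $T$ of diameter $4$, then $n\equiv2\pmod4$.
\end{corollary}
\begin{proof}
The tree $\ti T$ is a star, with centre $c$ and leaves $b_1,\dots,b_r$. A solution on the side $\{c\}$, if there is one, has $f(c)=\chi(b_1)>0$. The other side carries the positive constant solution $\chi(c)/r$. So every solvable side has $O=\varnothing$ and $\delta=\infty$. By the table, this excludes every $n>4$ with $n\not\equiv2\pmod4$.
\end{proof}

\begin{rem}
The list $I$ is not a complete invariant. For $T$ as above, it records only the ratio $\max_j\chi(b_j)/\min_j\chi(b_j)$, whereas by \cite{CKZ1} the whole set $\{\chi(b_j)\}$, up to scaling, is an invariant among trees of diameter $4$.
\end{rem}

\section{Commensurability of RAAGs defined by paths and trees of diameter $4$}\label{sec:4}

\subsection{Subgroups defined by permutations}
Let $\Gamma$ and $G$ be as in Section \ref{sec:2}. Let $G$ act transitively, on the right, on a finite set $S$, and let $H$ be the stabiliser of a point $s$. Sending the coset $gG_a$ to the orbit $sgG_a$, and likewise for edges, gives the following description of $\Psi(H)$.
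\begin{itemize}
\item The vertices over $a$ are the $G_a$-orbits in $S$, the edges over $ab$ are the $\langle a,b\rangle$-orbits, and incidence is inclusion.
\item If the vertex $v$ over $a$ is the orbit $\Omega$, then $[G_v:H_v]=|\Omega|$, and every cycle of $a$ in $\Omega$ has length $L(v)$. (Fixed points count as cycles.) So, by \eqref{ind},
\[
\chi(v)=\chi(a)\cdot\#\{\text{cycles of $a$ in }\Omega\}.
\]
\end{itemize}
We call the action \emph{sparse} if, of any two adjacent vertices of $\Gamma$, at least one acts trivially. Assigning arbitrary permutations to pairwise non-adjacent vertices, and the identity to all the others, always defines a sparse action.

\begin{lemma}\label{sparse}
The point stabiliser $H$ of a sparse transitive action is determined up to isomorphism by the graph $\Psi(H)$ and its vertex labels $\chi$, independently of $\Gamma$.
\end{lemma}
\begin{proof}
Let $t_v=z_v^{L(v)}$, a generator of $Z_v$. Sparseness gives $H_e=\langle t_u\rangle\times\langle t_v\rangle$ for each edge $e=uv$ of $X$.

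Consider a vertex $v$ of $X$. After conjugating $H$, which amounts to changing $s$, we may assume that $v=G_a$. Either $a$ or all of $F_a$ acts trivially on $S$. Hence $H_v=\langle t_v\rangle\times K$, where $K=H\cap F_a$ is free of rank $\chi(v)+1$. The group $K$ is the fundamental group, based at $s$, of the Schreier graph $\Sigma$ of $F_a$ acting on $sF_a$.

A neighbour of $v$ has the form $u=wG_b$ with $w\in F_a$. The element $t_u=wb^{L(u)}w^{-1}$ is the loop in $\Sigma$ that follows $w$, goes once round the $b$-cycle through $sw$, and returns. Two neighbours lie in the same $H_v$-orbit if and only if they give the same cycle. The edges of $\Psi(H)$ at the image of $v$ therefore correspond to pairwise edge-disjoint embedded cycles in $\Sigma$. Delete one edge from each of these cycles. The remaining graph $\Sigma_0$ is connected, so for each cycle we can choose $w$ to be a path in $\Sigma_0$. By van Kampen's theorem, the resulting elements $t_u$, together with a basis of $\pi_1(\Sigma_0,s)$, form a basis of $K$.

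The group $H$ is the fundamental group of the quotient graph of groups on $\Psi(H)$, and in forming the latter we may choose the orbit representatives of the edges at each vertex freely. With the choices above, it has the following description. The group at $v$ is the product of $\langle t_v\rangle$ and a free group of rank $\chi(v)+1$. The edges $e$ at $v$ are assigned distinct elements $y_{v,e}$ of a basis of this free group. The edge $e=uv$ has group $\BZ^2$, and identifies $t_v$ with $y_{u,e}$ and $y_{v,e}$ with $t_u$. This description involves only $\Psi(H)$ and $\chi$.
\end{proof}

\subsection{The paths $P_3$ and $P_4$}

\begin{prop}\label{pos1}
The groups $\GG(P_3)$ and $\GG(P_4)$ are commensurable.
\end{prop}
\begin{proof}
Let $S$ have two points. In $\GG(P_3)$ let $a_0$ exchange them, and in $\GG(P_4)$ let $a_1$ and $a_3$ exchange them. All other generators act trivially, so both actions are sparse.

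For $P_3$, there is one vertex over $a_1$, with $\chi=2$, joined by single edges to two vertices over $a_2$, each with $\chi=1$. For $P_4$, all vertex and edge groups are transitive, so the quotient graph is $\ti P_4$, with $\chi=1,2,1$. The labelled graphs agree, and Lemma \ref{sparse} applies.
\end{proof}

\subsection{The path $P_{4k+2}$ and the tree $T_{k,k+1}$}\label{sec:43}

\begin{prop}\label{pos2}
For every $k\ge1$, the groups $\GG(P_{4k+2})$ and $\GG(T_{k,k+1})$ are commensurable.
\end{prop}
\begin{proof}
Let $S$ be an array with $k$ rows and $k+1$ columns. Put
\[
(c_1,c_2,\dots,c_{2k})=(k,\,1,\,k-1,\,2,\,\dots,\,1,\,k),
\]
so that $c_i+c_{i+1}$ equals $k+1$ for odd $i$ and $k$ for even $i$. Choose permutations $\sigma_1,\dots,\sigma_{2k}$ of $S$ such that $\sigma_i$ has $c_i$ cycles, as follows. For odd $i$, each cycle is a union of rows. For even $i<2k$, each cycle is a union of columns. Finally, $\sigma_{2k}=\sigma_1$; the cycles of this permutation are the rows. Every group $\langle\sigma_i,\sigma_{i+1}\rangle$ is transitive: for $i<2k-1$ because every row meets every column, and for $i=2k-1$ because $c_{2k-1}=1$.

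Let $\GG(P_{4k+2})$ act on $S$ by $a_{2i}\mapsto\sigma_i$ for $1\le i\le2k$, with all other generators acting trivially. This action is sparse and transitive. For a point stabiliser $H$, the graph $\Psi(H)$ has the following vertices:
\begin{itemize}
\item over $a_{2i}$, for $1\le i\le 2k$, there are $c_i$ vertices, each with degree $2$ and $\chi=1$;
\item over $a_{2i+1}$, for $1\le i<2k$, there is one vertex, with degree $c_i+c_{i+1}$ and $\chi=k(k+1)$;
\item over each of $a_1$ and $a_{4k+1}$, there are $k$ vertices, each with degree $1$ and $\chi=k+1$.
\end{itemize}
Colour the vertices over $a_j$ black if $j\equiv3\pmod4$ and white if $j\equiv1\pmod4$. Then $\Psi(H)$ is obtained from a connected bipartite graph $\Theta$ on the black and white vertices by adding a midpoint to every edge, and
\begin{equation}\label{labels}
\chi(v)=\begin{cases}
k\deg v & \text{if $v$ is black},\\
1 & \text{if $v$ is a midpoint},\\
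(k+1)\deg v & \text{if $v$ is white}.
\end{cases}
\end{equation}

The non-leaf vertices of $T_{k,k+1}$ form a path $b,c,d$ with $\chi=k,\,1,\,k+1$. Let $\GG(T_{k,k+1})$ act on the set of edges of $\Theta$ as follows. One leaf adjacent to $b$ permutes cyclically the edges at each black vertex. One leaf adjacent to $d$ does the same at each white vertex. All other generators act trivially. This action is sparse, and it is transitive because $\Theta$ is connected.

The orbits of $G_b$ and $G_d$ are the sets of edges at the black and white vertices, respectively. The groups $G_c$, $\langle b,c\rangle$ and $\langle c,d\rangle$ act trivially. So the quotient graph of a point stabiliser $H'$ is again $\Theta$ with midpoints added, and its labels are again given by \eqref{labels}. By Lemma \ref{sparse}, $H\cong H'$.
\end{proof}

\subsection{Proofs of the main theorems}
Theorem \ref{thm1} is Corollary \ref{neg1} together with Proposition \ref{pos1}.

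For Theorem \ref{thm2}, suppose that $n>4$ and that $\GG(P_n)$ is commensurable to $\GG(T)$. Corollary \ref{neg2} gives $n=4k+2$ with $k\ge1$. By Proposition \ref{pos2} and the transitivity of commensurability, $\GG(T)$ is commensurable to $\GG(T_{k,k+1})$. The converse follows from Proposition \ref{pos2} in the same way. \qed

\end{document}
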